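\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and Sufficient Conditions for Identifying\\
Principal Causal Effects in Multi-site Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a trial is run at many sites, variation in the mix of principal strata can be used to separate the effects for those strata. The usual justification is that site-specific effects are uncorrelated with this mix, or independent of it. We give a necessary and sufficient condition for identification that covers every family of zero-correlation restrictions, any number $J$ of Complier strata, and any site size. Zero correlation with the stratum shares, as proposed by Yuan, Feller and Miratrix (2018), identifies the effects only if the shares take exactly $J$ values. Independence is more than is needed. When site-level moments are known, the shortest list of stratum-specific zero correlations that identifies the site-average effects under the usual relevance condition has exactly $J^2-2$ entries, and we find all such lists. With two strata there is only one: each effect is uncorrelated with the odds of its own stratum. When sites have a fixed size, exactly $J^2$ conditions are needed. Two students per arm then suffice, and one never does.
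\end{abstract}

\section{Introduction}

A multi-site trial is a collection of small experiments. These experiments usually differ in who takes up the program and in what the participants would otherwise have done. If sites with more participants of one type show larger impacts, it is tempting to conclude that the program works better for that type. What must be assumed for this conclusion to be valid, and how large must the sites be?

\citet[henceforth YFM]{yfm18} pose the first question in the principal stratification framework of \citet{fr02}. We borrow their application, a lottery study of Early College High Schools (ECHS), as a running example. It has two types of Compliers: students who would otherwise attend a low-quality school, and students who would otherwise attend a high-quality school. The main result of YFM, their Proposition~4.2, states that the effects for these two groups are identified if each site-specific effect is uncorrelated with the relative share of the two types. We show that this statement is false in general. The journal version \citep{yfm19} assumes independence instead, which does suffice when site-level moments are known. But independence imposes infinitely many zero correlations, and it leaves open which of them are needed.

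This paper settles that question. Theorem~\ref{thm:criterion} determines exactly which linear combinations of the effects are identified, for every family of zero-correlation restrictions, every distribution of site compositions and every site size. Theorems~\ref{thm:fixed} and~\ref{thm:universal} then give the least number of zero correlations that identify all the effects, and classify the shortest lists in the two leading cases. With two strata and known site-level moments, YFM's count of two conditions is right. The conditions, however, must involve the odds of each stratum in place of its share.

Three lines of earlier work are closest to ours; Section~\ref{sec:other} gives a fuller comparison. First, \citet{rr13}, \citet{yfm19} and \citet{mk25} obtain identification from independence or mean independence. Second, \citet{ar95} and \citet{elzayn25} characterize the bias of one estimator, ecological regression, in terms of covariances. Third, \citet{kolesar15} and \citet{cd24} correct cross-site regressions for sampling error. That finitely many moment conditions can justify a regression is elementary. Our contribution is the converse: when the criterion fails, no method identifies the effects. To our knowledge the criterion, the exact counts and the classification are new.

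Section~\ref{sec:setup} defines the estimands. Section~\ref{sec:id} gives the criterion and applies it to YFM's assumption. Section~\ref{sec:min} finds the shortest identifying lists and discusses estimation. Section~\ref{sec:cond} adds covariates, and Sections~\ref{sec:other} and~\ref{sec:conc} relate the results to other methods and conclude. The main proofs are in the appendices.

\section{Setup and estimands}\label{sec:setup}

Within each site, students are randomized to an offer $Z\in\{0,1\}$. Let $D(z)\in\{0,1,\dots,J\}$ be the school type attended under assignment $z$, where $0$ is the program and $1,\dots,J$ are the alternatives, with $J\ge2$. Let $Y(z)\in[0,1]$ be the potential outcome. The ECHS study has $J=2$ and a binary outcome. All of our negative results hold for binary outcomes. The following assumption extends the structural assumptions of YFM to $J$ alternatives.

\begin{assumption}[Principal strata and exclusion]\label{as:strata}
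Every student is either a type-$j$ Complier, with $D(0)=j\ge1$ and $D(1)=0$, or an Always Taker, with $D(0)=D(1)$. At every site, the offer has zero mean effect in each Always Taker stratum.
\end{assumption}

For a given site, let $\pi_j$ be the proportion of type-$j$ Compliers and $\tau_j$ their mean effect. As in YFM, $\tau_j$ is defined even if $\pi_j=0$. Write $c=\sum_j\pi_j$ for the compliance rate and $\phi=\pi/c$ for the vector of relative shares. The site's intent-to-treat effect $\Delta$ and its local average treatment effect $L$ are
\[
\Delta=\pi\tr\tau,\qquad L=\Delta/c=\phi\tr\tau .
\]
Both $\Delta$ and $\pi_j=\Pr(D=j\mid Z=0)-\Pr(D=j\mid Z=1)$ are differences in means between the two arms.

Sites are drawn independently from a super-population, to which $\E$ refers. We write $P$ for the law of $\pi$ and assume $0<c<1$ almost surely. The restriction $c<1$ matters only for the negative results with finite sites.

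\begin{assumption}[Relevance]\label{as:rel}
The matrix $\E[\pi\pi\tr]$ is nonsingular.
\end{assumption}

For $J=2$ this is YFM's condition $\Var(\phi_2)>0$. Without it, even constant effects are not identified. Assumptions~\ref{as:strata} and~\ref{as:rel} are maintained throughout.

\paragraph{Estimands.} The principal causal effects are
\[
\theta_j=\E[\omega_j\tau_j]/\E[\omega_j],\qquad j=1,\dots,J .
\]
The choice $\omega_j=1$ gives the \emph{site averages}, which are the subject of YFM's proposition. The choice $\omega_j=\pi_j$ gives the \emph{student averages}, that is, averages over type-$j$ Compliers. (If sites have known, unequal populations, first weight the super-population by population size.) We write $\Cov_j$ for covariance in the super-population reweighted by $\omega_j$. For site averages it is the ordinary covariance.

\paragraph{Site size.} At each site we observe $(D,Y)$ for $n$ independently sampled students in each arm. The case $n=\infty$ means that the distribution of $(D,Y)$ in each arm of the site is known. This is the setting of YFM's proposition.

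Given $P$, $n$ and a set of assumptions, $v\tr\theta$ is \emph{identified} if it has the same value in any two super-populations that have composition law $P$, satisfy the assumptions, and generate the same distribution for a site's data. Treating $P$ as known only strengthens the negative results. The formula~\eqref{eq:wls} used for the positive results does not require it.

\section{Identification via zero site-level correlation}\label{sec:id}

\subsection{The problem with shares}

YFM's assumption, extended to $J$ strata, is
\begin{equation}\label{eq:share}
\Cov(\tau_j,\phi_i)=0\qquad\text{for all } i,j .
\end{equation}
Take $J=2$, and put $\delta=\tau_2-\tau_1$ and $x=\phi_2-\E\phi_2$. Since $L=\tau_1+\phi_2\delta$, condition~\eqref{eq:share} is equivalent to
\begin{equation}\label{eq:two}
\E[x\delta]=0\qquad\text{and}\qquad \E[x^2\delta]=\Cov(\phi_2,L).
\end{equation}
The slope in the regression of $L$ on $\phi_2$ is therefore $\E[x^2\delta]/\E[x^2]$, which need not equal $\E\delta$. The gap in YFM's argument is the step from \eqref{eq:share} to orthogonality of the regression error. That error contains products of effects and shares.

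No other method closes the gap. Let $\phi_2$ be uniform on $\{1/4,1/2,3/4\}$, and let every control mean be $1/2$. Set $\tau=(-t,t)$ at sites with $\phi_2=1/2$ and $\tau=0$ elsewhere, where $|t|\le1/2$. Then \eqref{eq:share} holds by symmetry, and with a binary outcome the distribution of the data does not depend on $t$. Yet the site averages are $\theta=(-t/3,t/3)$.

\subsection{A necessary and sufficient condition}

Let $e_1,\dots,e_J$ be the unit vectors. A condition $\Cov_j(\tau_j,f(\pi))=0$ says that $\tau-\theta$ is orthogonal to the vector function $\omega_jf e_j$. By the definition of $\theta$, it is also orthogonal to $\omega_je_j$. Because $\tau$ is bounded, orthogonality passes to linear combinations and $L^1$ limits. Every family of such conditions thus has the following form.

\begin{assumption}[Zero site-level correlation, general form]\label{as:R}
For a given closed linear subspace $\cR$ of $L^1(P;\R^J)$ that contains $\omega_1e_1,\dots,\omega_Je_J$,
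\[
\E\big[r(\pi)\tr(\tau-\theta)\big]=0\qquad\text{for all } r\in\cR .
\]
\end{assumption}

A finite list of conditions gives a finite-dimensional $\cR$. Mean independence of $\tau$ from $\phi$ corresponds to taking all integrable functions of $\phi$.

If $g$ is a scalar function with $g(\pi)\pi\in\cR$, then $\E[g\Delta]=\E[g\pi]\tr\theta$, so $g$ acts as an instrument. To use it we must be able to learn $\E[g\Delta]$ from the data. Let $\cQ_\infty$ be the space of all $g$ with $g\pi$ integrable. For finite $n$, let $\cQ_n$ be the polynomials in $\pi$ of degree at most $n-1$. Define
\[
G_n=\{g\in\cQ_n:\ g(\pi)\,\pi\in\cR\}.
\]

\begin{theorem}[Exact criterion for identification]\label{thm:criterion}
Impose Assumption~\ref{as:R}, and let $v\in\R^J$. If $n<\infty$ or $\cR$ is finite-dimensional, then $v\tr\theta$ is identified if and only if
\[
v=\E[g\pi]\quad\text{for some } g\in G_n,
\]
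and in that case $v\tr\theta=\E[g\Delta]$. For arbitrary $n$ and $\cR$, it is identified if and only if there are $r_i\in\cR$ and $g_i\in\cQ_n$ with $\E|r_i-g_i\pi|\to0$ and $\E r_i\to v$.
\end{theorem}

In particular, outcome variances, higher moments and the separate information in the two arms cannot restore identification when instruments are lacking. Since $\cQ_1$ contains only constants, no family of restrictions identifies all of $\theta$ when $n=1$.

\subsection{What zero correlation with the shares identifies}

\begin{prop}[Identification from shares]\label{prop:share}
Consider site averages under \eqref{eq:share}.
\begin{itemize}
\item[(a)] If $n=\infty$, then $\theta$ is identified if and only if $\phi$ takes exactly $J$ values. If $P$ has a density, or if $J=2$ and $\phi$ takes more than two values, the only identified combinations are the multiples of $\E[\phi]\tr\theta=\E L$.
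\item[(b)] If $n<\infty$ and $P$ has a density, no nonzero combination is identified. This remains true if $\tau$ is mean independent of $\phi$.
\end{itemize}
\end{prop}

Condition~\eqref{eq:share} still yields bounds. Let $J=2$, $n=\infty$ and $0<\phi_2<1$, with a binary outcome. A site's data determine the treated mean $y$ of all its Compliers. They also determine the difference $\delta_0$ between the control means of types $2$ and $1$. As in \citet{dd53}, they then confine $\delta$ exactly to the interval with endpoints
\[
\delta^-=-\min\Big\{\frac{y}{\phi_1},\frac{1-y}{\phi_2}\Big\}-\delta_0,\qquad
\delta^+=\min\Big\{\frac{y}{\phi_2},\frac{1-y}{\phi_1}\Big\}-\delta_0 .
\]

\begin{prop}[Sharp bounds from shares]\label{prop:bounds}
In this setting, under \eqref{eq:share}, the set of site averages compatible with the data is
\[
\big\{\big(\E L-s\,\E\phi_2,\ \E L+s\,\E\phi_1\big):\ s^-\le s\le s^+\big\},
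\]
where, with $q=1-\alpha x-\beta x^2$,
\begin{align*}
s^+&=\inf_{\alpha,\beta\in\R}\big\{\beta\Cov(\phi_2,L)+\E\max(q\delta^-,q\delta^+)\big\},\\
s^-&=\sup_{\alpha,\beta\in\R}\big\{\beta\Cov(\phi_2,L)+\E\min(q\delta^-,q\delta^+)\big\}.
\end{align*}
\end{prop}

\section{The shortest identifying lists and estimation}\label{sec:min}

We now ask how many zero correlations are needed. A \emph{feature} is any Borel function $f$ of $\pi$. A \emph{stratum-specific} condition has the form $\Cov_j(\tau_j,f)=0$. For site averages we also consider \emph{contrast} conditions $\Cov(u\tr\tau,f)=0$, where $u$ is a fixed vector. The count is meaningful only for conditions of some such form, since the $J$ pooled equations $\E[\pi(\Delta-\pi\tr\theta)]=0$ identify $\theta$ by assuming that the regression is valid.

\subsection{A given distribution of site compositions}

Identification needs $J$ instruments, and each instrument $g$ requires $\tau_j$ to be uncorrelated with $g\pi_j$ for every $j$. This suggests $J^2$ conditions for site averages. A condition is vacuous, however, when $g=1/\pi_j$. To count the possible savings, consider the matrix
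\[
M_{ij}=\E[\pi_j/\pi_i],
\]
and let $\rho(P)$ be the dimension of the span of those rows whose entries are all finite.

\begin{theorem}[Least number of conditions for a given $P$]\label{thm:fixed}
Suppose that $P$ has a density, and consider site averages. Allow any integrable features, which may be chosen knowing $P$.
\begin{itemize}
\item[(a)] The least number of stratum-specific conditions that identify $\theta$ is $J^2-\rho(P)$ if $n=\infty$, and $J^2$ if $2\le n<\infty$.
\item[(b)] If $M$ is finite, then $2\le\rho(P)\le J$. For every $J$ there is a logistic-normal $P$ with $\rho(P)=2$.
\item[(c)] The least number of contrast conditions that identify $\theta$ is $J(J+1)/2-1$ if $n=\infty$, and $J(J+1)/2$ if $2\le n<\infty$. Every identifying list, however long, uses at least this many different features.
\end{itemize}
\end{theorem}

By part~(c), a single feature never suffices when $J=2$. YFM's assumption therefore cannot be repaired by replacing the share with its logit, or with any other one summary of site composition.

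\subsection{Lists that work for every distribution}

In practice the conditions should be chosen before $P$ is seen. Let $T=\{\pi:\pi_j>0\text{ for all }j,\ c<1\}$. Call a finite list \emph{universal} if it identifies $\theta$ for every relevant $P$ on $T$ under which its features are integrable. Call two lists \emph{equivalent} if they generate the same $\cR$ up to Lebesgue null sets.

Fix a positive weight function $w(\pi)$ with $w\pi\pi\tr$ integrable, and suppose that
\begin{equation}\label{eq:w}
\E\big[w\,\pi_i\pi_j(\tau_j-\theta_j)\big]=0\qquad\text{for all } i,j .
\end{equation}
Summing over $j$ and using relevance gives
\begin{equation}\label{eq:wls}
\theta=\E[w\pi\pi\tr]^{-1}\,\E[w\pi\Delta].
\end{equation}
Three weights are of interest.
\begin{itemize}
\item For site averages, $w=1/(\pi_a\pi_b)$ with $a\ne b$ gives the conditions
\begin{equation}\label{eq:ratio}
\Cov\Big(\tau_j,\ \frac{\pi_i\pi_j}{\pi_a\pi_b}\Big)=0\qquad\text{for all } i,j .
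\end{equation}
Two of these are vacuous, which leaves $J^2-2$.
\item For student averages, $w=1/c$ gives $\Cov_j(\tau_j,\phi_i)=0$. The shares sum to one, so these are $J(J-1)$ conditions.
\item For either estimand, $w=1$ gives $J^2$ conditions. Both moments in \eqref{eq:wls} are then quadratic in $(\pi,\Delta)$, so they can be learned with $n=2$.
\end{itemize}
None of these counts can be improved.

\begin{theorem}[Shortest universal lists]\label{thm:universal}
The least length of a universal list is as shown in Table~\ref{tab:counts}. Moreover:
\begin{itemize}
\item[(a)] For site averages and $n=\infty$, every universal stratum-specific list of length $J^2-2$ is equivalent to \eqref{eq:ratio} for some pair $a\neq b$.
\item[(b)] For $n=2$ and either estimand, every universal stratum-specific list implies, up to null sets, the $J^2$ conditions \eqref{eq:w} with $w=1$.
\end{itemize}
\end{theorem}

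\begin{table}[ht]
\centering
\caption{Least length of a universal list of zero-correlation conditions.}
\label{tab:counts}
\begin{tabular}{llccc}
\toprule
Estimand & Conditions & $n=\infty$ & $2\le n<\infty$ & $n=1$\\
\midrule
Site averages & stratum-specific & $J^2-2$ & $J^2$ & impossible\\
Site averages & contrasts & $J(J+1)/2-1$ & $J(J+1)/2$ & impossible\\
Student averages & stratum-specific & $J(J-1)$ & $J^2$ & impossible\\
\bottomrule
\end{tabular}
\end{table}

With two strata, part~(a) leaves a single list:
\[
\Cov\Big(\tau_1,\frac{\phi_1}{\phi_2}\Big)=0\qquad\text{and}\qquad
\Cov\Big(\tau_2,\frac{\phi_2}{\phi_1}\Big)=0 .
\]
Formula~\eqref{eq:wls} is then the regression of $L$ on $(\phi_1,\phi_2)$ with weights $1/(\phi_1\phi_2)$. These two conditions follow from mean independence whenever the odds are integrable. With three or more strata, \eqref{eq:share} has $J(J-1)<J^2-2$ conditions, so no change of features can make a stratum-specific list of that length universal for site averages.

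For ECHS the odds are unsuitable, because YFM estimate $\phi_2=0$ at 22 of their 38 sites. The lists with $w=1$ and $w=1/c$, and the contrast lists in Appendix~\ref{app:count}, have bounded features and remain valid when a stratum is absent from some sites. For site averages, the list with $w=1$ asks that $\tau_1$ be uncorrelated with $\pi_1^2$ and $\pi_1\pi_2$, and $\tau_2$ with $\pi_1\pi_2$ and $\pi_2^2$.

\subsection{Estimation}

For $w=1$, formula~\eqref{eq:wls} can be estimated with the usual correction for measurement error \citep{fuller87,cd24}. Suppose that we observe $K$ sites and that site $k$ has $n_{zk}\ge2$ students in arm $z$. These sizes may depend on the site's parameters, and students are sampled independently given the site and the sizes. For each student, form
\[
X=\big(-1\{D=1\},\dots,-1\{D=J\},\,Y\big)\tr .
\]
Let $\bar X_{zk}$ and $S_{zk}$ be its sample mean and unbiased sample covariance in arm $z$ of site $k$, and put
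\[
\widehat\Gamma_k=(\bar X_{1k}-\bar X_{0k})(\bar X_{1k}-\bar X_{0k})\tr-S_{1k}/n_{1k}-S_{0k}/n_{0k}.
\]
Let $\widehat A_k$ be the upper left $J\times J$ block of $\widehat\Gamma_k$, and $\widehat B_k$ the first $J$ entries of its last column. Define $\widehat\theta=(\sum_k\widehat A_k)^{-1}\sum_k\widehat B_k$.

\begin{prop}[Estimation with two students per arm]
Under \eqref{eq:w} with $w=1$, as $K\to\infty$,
\[
\sqrt K(\widehat\theta-\theta)\Rightarrow N(0,A^{-1}\Omega A^{-1}),\qquad
A=\E[\pi\pi\tr],\quad \Omega=\Var(\widehat B_k-\widehat A_k\theta).
\]
\end{prop}

\begin{proof}
The statistics $\widehat A_k$ and $\widehat B_k$ are bounded. Given the site, they are unbiased for $\pi\pi\tr$ and $\pi\Delta$. Hence $\widehat B_k-\widehat A_k\theta$ has mean zero by \eqref{eq:wls}. Apply the central limit theorem to its average and the law of large numbers to the average of $\widehat A_k$.
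\end{proof}

\section{Conditional zero correlation}\label{sec:cond}

Let $W$ be observed site-level covariates. Suppose that relevance and \eqref{eq:w} hold conditionally on $W$, with $\theta$ replaced by $\theta(W)=\E[\tau\mid W]$. The conditional version of \eqref{eq:wls} then identifies $\theta(W)$, and averaging gives the site averages.

Conditioning does not shorten a universal list, because $W$ may be constant. Nor does it rescue \eqref{eq:share} when mean effects are free to vary with $W$, because the example of Section~\ref{sec:id} can occur at every value of $W$. Restricting how $\theta(W)$ varies with $W$ is a different assumption, under which $W$ itself can supply instruments.

\section{Connection to other methods}\label{sec:other}

\citet{jdg16} assume that principal effects are constant across trials. \citet{rr13} and \citet{yfm19} assume independence between effects and composition, and \citet{mk25} assume mean independence given covariates. For site averages, mean independence of $\tau$ from $\pi$ implies each of our lists, provided that its features are integrable. Proposition~\ref{prop:share}(b) shows that it matters whether mean independence refers to $\pi$ or only to $\phi$. The former identifies $\theta$ with two students per arm. When $P$ has a density, the latter does not identify it at any finite site size.

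\citet{kolesar15} obtain identification from one zero correlation, between the direct effects of instruments and their first stages. Those direct effects enter additively. Here the heterogeneous effects multiply the shares, which is why products of shares appear in \eqref{eq:w}.

In ecological inference, \citet{ar95} derive bias formulas for the regression estimator. \citet{elzayn25} show that it recovers the individual-weighted means of two groups exactly when a pooled within-group covariance vanishes. The sufficiency of $\Cov_j(\tau_j,\phi_i)=0$ for student averages is in substance their result. It also shows that YFM's condition becomes sufficient if both the estimand and the correlation are taken over the students of a stratum. Our lower bounds differ from these results in applying to every method and every choice of features. Proposition~\ref{prop:bounds} adds the restriction \eqref{eq:share} to bounds of the kind studied for ECHS by \citet{miratrix18}.

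Two of our tools are borrowed. Duality between estimable functionals and unobservable perturbations is standard for linear inverse problems; see \citet{st12}, and \citet{bonhomme12} for short panels. The count behind Theorem~\ref{thm:fixed}(c) is a simple case of a sumset inequality of \citet{ruzsa94}, and we prove the case we need.

\section{Conclusion}\label{sec:conc}

Cross-site variation identifies principal causal effects exactly when the assumed zero correlations supply enough instruments. Zero correlation with the shares generally does not, and independence supplies far more than is required. Table~\ref{tab:counts} gives the exact requirement.

The results have limits. A shorter list need not be more plausible in a given study, and our lists are not implied by \eqref{eq:share}. The counts for a given $P$ assume a density; discrete laws can need fewer conditions and should be checked directly with Theorem~\ref{thm:criterion}. We have not reanalyzed the ECHS data. With only 38 sites, the precision of the corrected estimator there remains to be assessed.

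\appendix

\section{Proof of Theorem~\ref{thm:criterion}}

Consider the subspace
\[
\cW=\{(r-g\pi,\ \E r):\ r\in\cR,\ g\in\cQ_n\}\subset L^1(P;\R^J)\times\R^J .
\]
The first condition in the theorem says that $(0,v)\in\cW$, and the second that $(0,v)$ lies in its closure $\overline\cW$. The space $\cW$ is the sum of the closed subspaces $\{(r,\E r)\}$ and $\{(g\pi,0)\}$, so it is closed if either is finite-dimensional. It is therefore enough to show that $v\tr\theta$ is identified if and only if $(0,v)\in\overline\cW$.

\paragraph{Sufficiency.} For $g\in\cQ_n$, the data determine $\E[g\Delta]$. This is clear if $n=\infty$. If $n<\infty$, pairing treated and control students gives $n$ conditionally independent unbiased estimates of $(\pi,\Delta)$. Products of these estimate any monomial of degree at most $n$ without bias, and $g\Delta$ is a combination of such monomials. Now take $r_i,g_i$ as in the theorem. Since $|\tau_j|\le1$,
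\[
\E[r_i]\tr\theta=\E[r_i\tr\tau]=\E[g_i\Delta]+o(1),
\]
so $v\tr\theta=\lim_i\E[g_i\Delta]$ is identified.

\paragraph{Necessity.} Suppose $(0,v)\notin\overline\cW$. By the Hahn--Banach theorem there are a bounded function $m(\pi)\in\R^J$ and a vector $t$ with $v\tr t\neq0$ such that
\begin{equation}\label{eq:HB}
\E[r\tr m]=\E[r]\tr t\quad(r\in\cR),\qquad
\E[g\,\pi\tr m]=0\quad(g\in\cQ_n).
\end{equation}
For all small $\varepsilon\ge0$ we construct a super-population with $\pi\sim P$ and $\E[\tau\mid\pi]=\varepsilon m$ whose data distribution does not depend on $\varepsilon$. This completes the proof: taking $r=\omega_je_j$ in \eqref{eq:HB} gives $\theta=\varepsilon t$, and then \eqref{eq:HB} gives Assumption~\ref{as:R}.

Outcomes are binary. All non-Compliers are Always Takers of the program, with proportion $\pi_0=1-c$. Thus every treated student has $D=0$.

\emph{The case $n=\infty$.} Here \eqref{eq:HB} gives $\pi\tr m=0$ almost surely. Give type-$j$ Compliers the treated mean $1/2+\varepsilon m_j$, and let all other means be $1/2$. The treated arm has mean $1/2$ at every site, and the control arm does not depend on $\varepsilon$.

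\emph{The case $n<\infty$.} Put $\ell=\phi\tr m$, which is bounded. For each $j\ge1$, the linear functional $q\mapsto\E[\pi_j\ell q]$ on $\cQ_n$ vanishes whenever $\E[\pi_0\pi_jq^2]=0$, because $\pi_0>0$. Hence there is a polynomial $k_j\in\cQ_n$ with
\[
\E[\pi_0\pi_jk_jq]=\E[\pi_j\ell q]\qquad(q\in\cQ_n).
\]
Define the bounded functions
\[
a_j=\pi_0k_j-\ell,\quad \lambda_j=\pi_j\quad(j\ge1),\qquad
a_0=-\sum_{j\ge1}\phi_jk_j,\quad \lambda_0=c\pi_0 .
\]
Then $\sum_{j=0}^J\lambda_ja_j=-c\ell=-\pi\tr m$, and
\begin{equation}\label{eq:orth}
\E[\lambda_ja_jq]=0\qquad(q\in\cQ_n,\ 0\le j\le J).
\end{equation}
For $j\ge1$ this is the definition of $k_j$. For $j=0$ it follows from the preceding sum and \eqref{eq:HB}.

Let $\nu$ be the uniform law on $[-1/16,1/16]^{J+1}$, with coordinates $u_0,\dots,u_J$. The monomials of degree at most $n$ are linearly independent in $L^2(\nu)$. So there are polynomials $\kappa_j$ with $\int\kappa_ju_j\,d\nu=1$ that are orthogonal to all the other monomials of degree at most $n$, including the constant. Given $\pi$, draw $U$ with $\nu$-density
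\[
1+\varepsilon\sum_{j=0}^Ja_j(\pi)\kappa_j(u),
\]
which is positive for small $\varepsilon$. Then $\E[U_j\mid\pi]=\varepsilon a_j$, while the conditional moments of orders $2,\dots,n$ do not depend on $\varepsilon$.

Put $b_j=\lambda_jU_j$. Give the Always Takers mean $1/2+cU_0$ in both arms. Give type-$j$ Compliers control mean $1/2+U_j$ and effect
\[
\tau_j=\varepsilon(m_j-\ell)-\frac1c\sum_{i=0}^Jb_i .
\]
Since $|\sum_ib_i|\le c/8$, all means lie in $[0,1]$ for small $\varepsilon$. Also $\E[\tau\mid\pi]=\varepsilon m$ and $\Delta=-\sum_ib_i$.

The treated arm has mean $1/2+\sum_ib_i+\Delta=1/2$ at every site, so it is independent of the site and of $\varepsilon$. In the control arm, the cells $(D,Y)=(j,1)$ and $(j,0)$ have probabilities $\pi_j/2\pm b_j$, for $0\le j\le J$. The probability of any control sample is therefore a fixed linear combination of terms $\E[q(\pi)b^\alpha]$, with $q$ a monomial and $\deg q+|\alpha|\le n$. If $|\alpha|\neq1$, the term does not depend on $\varepsilon$. If $b^\alpha=b_j$, then $q\in\cQ_n$ and the term is $\varepsilon\E[q\lambda_ja_j]=0$ by \eqref{eq:orth}. \qed

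\section{Proofs for zero correlation with the shares}

\begin{proof}[Proof of Proposition~\ref{prop:share}]
(a) Here $\cR=\{B\phi:B\in\R^{J\times J}\}$. Thus $g\in G_\infty$ if and only if $u=cg$ satisfies $u\phi=B\phi$ almost surely for some $B$. By relevance, $u$ determines $B$. The set of such $u$ is an algebra containing $1$, since $uu'\phi=B'B\phi$. It is finite-dimensional, and each $u$ takes finitely many values, all eigenvalues of $B$. It is therefore spanned by the indicators of a finite partition $E_1,\dots,E_p$ into events of positive probability.

The corresponding matrices are complementary projections. Their ranges give a decomposition $\R^J=U_1\oplus\dots\oplus U_p$ with $\phi\in U_i$ on $E_i$. The vectors $\E[1_{E_i}\phi]\in U_i$ are nonzero, hence linearly independent. By Theorem~\ref{thm:criterion} they span the identified directions.

So $\theta$ is identified if and only if $p=J$. In that case each $U_i$ is a line, and $\phi$ takes $J$ values. Conversely, if $\phi$ takes $J$ values, they form a basis by relevance, and each of their indicators lies in the algebra. Finally, $p\ge2$ confines $\phi$ to a finite union of proper subspaces, and to two points if $J=2$. In the stated cases we therefore have $p=1$.

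(b) Let $\cR$ be all integrable functions of $\phi$, and let $g\in G_n$. Then $cg(\pi)$ is almost surely a function of $\phi$. The conditional law of $c$ given $\phi$ has a density. So, for almost every $\phi$, the polynomial $s\mapsto sg(s\phi)$ is constant on an infinite set, and hence constant. It vanishes at $s=0$. Thus $G_n=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Conditional expectation lets us take $\delta$ to be a function of the site's data. The super-populations compatible with the data then correspond to the selections $\delta\in[\delta^-,\delta^+]$ that satisfy \eqref{eq:two}. Each selection is realized by the treated means $y-\phi_2(\delta+\delta_0)$ and $y+\phi_1(\delta+\delta_0)$. It gives the stated $\theta$ with $s=\E\delta$, because $\tau_1=L-\phi_2\delta$ and $\E[x\delta]=0$.

The set of all selections is convex and weakly compact in $L^2$. Its image under $\delta\mapsto\E[\delta\,(1,x,x^2)]$ is therefore compact and convex, and the attainable values of $s$ form a closed interval. By the minimax theorem, the largest is
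\[
\inf_{\alpha,\beta}\ \max_\delta\
\big\{\E\delta-\alpha\E[x\delta]-\beta\big(\E[x^2\delta]-\Cov(\phi_2,L)\big)\big\}.
\]
Maximizing site by site gives $s^+$. The argument for $s^-$ is symmetric.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:universal}}\label{app:count}

Let $V$ be the span of $\pi_1,\dots,\pi_J$. Throughout, $P$ has a density and $d$ is the length of the list. If the list identifies $\theta$, Theorem~\ref{thm:criterion} provides a $J$-dimensional subspace $H\subset G_n$ on which $g\mapsto\E[g\pi]$ is a bijection onto $\R^J$.

For a stratum-specific list, let $F_j$ be the span of $\omega_j$ and the functions $\omega_jf$, where $f$ ranges over the features used for stratum $j$. Then $\pi_jG_n\subset F_j$. Multiplication by $\pi_j$ is injective, and $\omega_j\in F_j$. Hence, for every subspace $H'\subset G_n$,
\begin{equation}\label{eq:count}
d\ \ge\ \sum_j(\dim F_j-1)\ \ge\ J\dim H'-\#\{j:\ \omega_j/\pi_j\in H'\}.
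\end{equation}

\subsection{Proof of Theorem~\ref{thm:fixed}}

(a) Apply \eqref{eq:count} with $H'=H$. The functions $1/\pi_j$ are linearly independent, and $\E[\pi/\pi_j]$ is the $j$th row of $M$. So at most $\rho(P)$ of them lie in $H$. If $n<\infty$, none does, since none is a polynomial. This proves the lower bounds.

For finite $n\ge2$, \eqref{eq:w} with $w=1$ attains the bound. For $n=\infty$, choose $\rho(P)$ functions $1/\pi_j$ whose rows of $M$ are finite and independent. By relevance, $\E[g\pi]$ ranges over $\R^J$ as $g$ ranges over $V$. We can therefore add elements of $V$ to obtain $g_1,\dots,g_J$ with $\E[g_i\pi]$ a basis. The conditions $\Cov(\tau_j,g_i\pi_j)=0$ identify $\theta$, and $\rho(P)$ of them are vacuous.

(b) The leading $2\times2$ minor of $M$ is $1-\E[\pi_1/\pi_2]\E[\pi_2/\pi_1]$, which is negative by the strict Jensen inequality. So $\rho(P)\ge2$.

For the example, let $\psi_i(s)=e^{-is}-e^{-(J+1)s}$. Let $\xi\in\R^J$ be a centered Gaussian vector with
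\[
\Cov(\xi_i,\xi_j)=\int_0^\infty\psi_i(s)\psi_j(s)\,\frac{ds}{s}.
\]
The $\psi_i$ are linearly independent, so this covariance is nonsingular. Hence $\pi_j=e^{\xi_j}/(1+\sum_ie^{\xi_i})$ has a positive density on $T$. Frullani's formula $\int_0^\infty(e^{-as}-e^{-bs})\,ds/s=\log(b/a)$ gives
\[
\Var(\xi_j-\xi_i)=\int_0^\infty(e^{-is}-e^{-js})^2\,\frac{ds}{s}=\log\frac{(i+j)^2}{4ij}.
\]
Therefore $M_{ij}=\E e^{\xi_j-\xi_i}=\tfrac12\big(\sqrt{i/j}+\sqrt{j/i}\big)$, a matrix of rank two.

(c) Let $HV$ be the span of the products $\pi_jg$ with $g\in H$. We first show that
\begin{equation}\label{eq:sumset}
\dim HV\ge J(J+1)/2 .
\end{equation}
Nonzero polynomials are almost surely nonzero, so the random variables form a vector space over the field of rational functions of $\pi$. Choose a basis $z_1,\dots,z_p$ for the span of $H$ over this field. After clearing denominators, every element of $H$ is a unique real combination of terms $\pi^\alpha z_l$, where $\pi^\alpha$ is a monomial. Order the terms lexicographically. By Gaussian elimination, $H$ has a basis with distinct leading terms $t_1,\dots,t_J$.

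The space $HV$ then has elements with leading term $\pi_jt_k$, for all $j$ and $k$. For $k\neq k'$, the equation $\pi_jt_k=\pi_it_{k'}$ has at most one solution $(i,j)$. So the $J$ sets $\{\pi_jt_k:1\le j\le J\}$ pairwise share at most one element, and their union has at least $J+(J-1)+\dots+1$ elements. Elements with distinct leading terms are linearly independent, which proves \eqref{eq:sumset}.

Every coordinate of every $r\in\cR$ lies in the span of $1$ and the features. That span thus contains $HV$, so there are at least $J(J+1)/2-1$ features. If $n<\infty$, then $HV$ consists of polynomials that vanish at the origin. It does not contain $1$, so one more feature is needed.

For attainment, take an invertible matrix $B$ whose first two rows have positive entries. Put $\tilde\pi=B\pi$ and $\tilde\tau=(B\tr)^{-1}\tau$, so that $\Delta=\tilde\pi\tr\tilde\tau$. Impose the $J(J+1)/2$ conditions
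\[
\Cov(\tilde\tau_i+\tilde\tau_j,\ w\tilde\pi_i\tilde\pi_j)=0\quad(i<j),\qquad
\Cov\Big(\tilde\tau_i,\ w\tilde\pi_i\big(\tilde\pi_i-\textstyle\sum_{j\ne i}\tilde\pi_j\big)\Big)=0\quad(1\le i\le J).
\]
Adding those that involve index $i$ gives $\E[w\tilde\pi_i(\Delta-\pi\tr\theta)]=0$. This yields \eqref{eq:wls} for every relevant $P$. For finite $n\ge2$, take $w=1$. For $n=\infty$, take $w=1/(\tilde\pi_1\tilde\pi_2)$. The features are then bounded, and the condition for the pair $(1,2)$ is vacuous. \qed

\subsection{Three lemmas on universal lists}

Fix a universal list. Let $\cP$ be the set of laws with a positive density on $T$ under which its features are integrable. This set is nonempty and convex, and it is closed under reweighting by bounded positive functions. Up to Lebesgue null sets, $G_n$ is the same for all $P\in\cP$. In the following lemmas we assume $\dim G_n=J$.

\begin{lemma}[Separation of signs]\label{lem:sep}
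For every nonzero $g\in G_n$ there is $v\ne0$ with $g(\pi)\,v\tr\pi\ge0$ almost everywhere on $T$.
\end{lemma}

\begin{proof}
For each $P\in\cP$, the map $g\mapsto\E_P[g\pi]$ is onto $\R^J$, and hence injective. The convex set $\{\E_P[g\pi]:P\in\cP\}$ therefore omits the origin. So some $v\neq0$ has $\E_P[g\,v\tr\pi]\ge0$ for all $P\in\cP$. If $N=\{g\,v\tr\pi<0\}$ had positive measure, reweighting $P$ by $1_N+\eta$ for small $\eta>0$ would make this expectation negative.
\end{proof}

\begin{lemma}[Finite sites]\label{lem:origin}
If $n<\infty$, every polynomial in $G_n$ vanishes at the origin.
\end{lemma}

\begin{proof}
Suppose that $g\in G_n$ has $g(0)>0$. Then $g>0$ near the origin, so the vector $v$ of Lemma~\ref{lem:sep} has nonnegative entries. Hence $v\tr\pi>0$ on $T$, and $g\ge0$ on $T$. Applying this to $\pm g$ shows that any element of $G_n$ that takes both signs on $T$ vanishes at the origin.

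Since $J\ge2$, some nonzero $g_0\in G_n$ has integral zero over $T$, and so takes both signs. For any $g\in G_n$, so does $g_0+\eta g$ when $\eta$ is small. Both vanish at the origin, and therefore $g$ does.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $n=\infty$ and $G_\infty$ contains $1/\pi_1$ and $1/\pi_2$, then $G_\infty=V/(\pi_1\pi_2)$.
\end{lemma}

\begin{proof}
The space $H^*=\pi_1\pi_2G_\infty$ has dimension $J$, contains $\pi_1$ and $\pi_2$, and inherits the conclusion of Lemma~\ref{lem:sep}. It is enough to show that each $h\in H^*$ is almost everywhere linear. A measurable function is approximately continuous almost everywhere \citep[Section~1.7]{eg92}. That is, at almost every point, the set on which it is within any given distance of its value there has Lebesgue density one. Let $S\subset T$ be the set of such points for $h$.

Suppose that $y$, $z$ and $x=\alpha y+\beta z$ lie in $S$, that $\alpha,\beta>0$, and that $(y_1,y_2)$ and $(z_1,z_2)$ are linearly independent. We claim that
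\begin{equation}\label{eq:jensen}
h(x)=\alpha h(y)+\beta h(z).
\end{equation}
If not, we may assume that the left side is smaller, by replacing $h$ with $-h$. Add a combination of $\pi_1$ and $\pi_2$ to $h$ to obtain $\tilde h\in H^*$ with $\tilde h(y)=\tilde h(z)=\eta>0$. For small $\eta$ we have $\tilde h(x)<0$.

Let $v$ be the vector that Lemma~\ref{lem:sep} provides for $\tilde h$. The set $\{\tilde h>0\}$ has density one at $y$, and $v\tr\pi\ge0$ almost everywhere on it. This forces $v\tr y>0$, since otherwise $\{v\tr\pi<0\}$ would have density at least $1/2$ at $y$. In the same way $v\tr z>0$ and $v\tr x<0$. This contradicts $x=\alpha y+\beta z$ and proves \eqref{eq:jensen}.

Now draw $y^{(1)},\dots,y^{(J)}$ and $\alpha$ independently and uniformly from $T$. Each partial sum $\sum_{k\le i}\alpha_ky^{(k)}$ lies in $T$ and has a density, so it lies in $S$ almost surely. The independence requirement for \eqref{eq:jensen} also holds almost surely at each step. Repeated application gives
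\[
h\Big(\sum_k\alpha_ky^{(k)}\Big)=\sum_k\alpha_kh(y^{(k)})\qquad\text{almost surely}.
\]
By Fubini's theorem, for almost every $(y^{(1)},\dots,y^{(J)})$, the function $h$ is almost everywhere linear on the simplex with vertices $0,y^{(1)},\dots,y^{(J)}$. Let such tuples converge to $(e_1,\dots,e_J)$. The simplices eventually contain any given compact subset of $T$, and the linear functions agree on their overlaps. So $h$ is almost everywhere linear on $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

The lists in Section~\ref{sec:min} and in the proof of Theorem~\ref{thm:fixed}(c) attain the counts in Table~\ref{tab:counts}. The column $n=1$ follows from Theorem~\ref{thm:criterion}. For the lower bounds, fix a universal list and $P\in\cP$. Theorem~\ref{thm:fixed} gives the contrast row and the count $J^2$ for site averages with finite $n$. Inequality \eqref{eq:count} with $H'=H$ gives $d\ge J(J-1)$ for student averages.

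In the two remaining cases the list is stratum-specific. If $d<J^2$, then \eqref{eq:count} with $H'=G_n$ forces $\dim G_n=J$, so the lemmas apply.

Consider student averages with finite $n$. If $d<J^2$, then \eqref{eq:count} requires $\omega_j/\pi_j=1$ to lie in $G_n$. This contradicts Lemma~\ref{lem:origin}.

Consider site averages with $n=\infty$, and suppose $d\le J^2-2$. By \eqref{eq:count}, $G_\infty$ contains $1/\pi_a$ and $1/\pi_b$ for some $a\neq b$. Lemma~\ref{lem:rigid} gives $G_\infty=V/(\pi_a\pi_b)$. This space contains no other $1/\pi_j$, because $\pi_a\pi_b/\pi_j$ is not linear. Hence $d=J^2-2$, and equality holds throughout \eqref{eq:count}. Each $F_j$ is then the span of $1$ and $\pi_jG_\infty$, so the list is equivalent to \eqref{eq:ratio}. This proves the count and part~(a).

For part~(b), $G_2$ is a subspace of the affine functions of dimension at least $J$. If its dimension is $J+1$, it contains $V$. If its dimension is $J$, it equals $V$ by Lemma~\ref{lem:origin}. In either case $\pi_i\pi_j\in F_j$ for all $i$ and $j$, which is \eqref{eq:w} with $w=1$. \qed

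\end{document}
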